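\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\bbF{\mathbb{F}}
\newcommand\bbZ{\mathbb{Z}}
\newcommand\Fix{\mathrm{Fix}}
\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}

\begin{document}

\title[Transitive projective planes]{Solubility and order of transitive collineation groups of finite non-Desarguesian projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite projective plane with an insoluble point-transitive collineation group is Desarguesian, settling the case left open by Gill. When the number of points is cube-free, we also prove that a point-transitive group of a non-Desarguesian plane has at most as many elements as the plane has flags, with equality exactly when the group is flag-transitive.
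\end{abstract}

\maketitle

\section{Introduction}

A \emph{finite projective plane} of order $n\geqslant2$ has $v=n^2+n+1$ points and $v$ lines, with $n+1$ points on each line, such that two points lie on a unique line and two lines meet in a unique point. A \emph{flag} is a point together with a line through it, so there are $(n+1)v$ flags. We call a group of collineations \emph{transitive} if it is transitive on points.

By the theorem of Ostrom and Wagner~\cite{OW}, a finite plane with a $2$-transitive collineation group is Desarguesian. It has long been expected that transitivity is enough.

\begin{conjecture}\label{conj}
Every finite projective plane with a transitive collineation group is Desarguesian.
\end{conjecture}

This is open even for flag-transitive groups. Kantor~\cite{Kantor} showed that if a non-Desarguesian plane has a point-primitive group $G$, for instance a flag-transitive one, then $v$ is prime and $G$ is a regular or Frobenius group of order dividing $(n+1)v$ or $nv$. In particular, $G$ is soluble and has at most as many elements as there are flags. The remaining flag-transitive case is a problem on power residues, studied by Feit~\cite{Feit}, Thas and Zagier~\cite{TZ} and Xia~\cite{Xia}.

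It is natural to ask whether these two conclusions, solubility and the bound on the order, hold without primitivity. Gill took up the first question in~\cite{GillNil,GillTrans,GillRank,Gill}. His final result, which depends on the classification of finite simple groups, is the following. Here $O(G)$ is the largest normal subgroup of $G$ of odd order.

\begin{proposition}[Gill~\cite{Gill}]\label{gill}
Let $G$ be a transitive collineation group of a finite non-Desarguesian projective plane. Then the Sylow $2$-subgroups of $G$ are cyclic or generalized quaternion. If $G$ is insoluble, then $G/O(G)$ is isomorphic to $\SL_2(5)$ or $\SL_2(5).2$.
\end{proposition}

Our first theorem answers the question completely.

\begin{theorem}\label{thmA}
Let $G$ be a transitive collineation group of a finite non-Desarguesian projective plane of order $n$. Then $G$ is soluble and its Sylow $2$-subgroups are cyclic. If they have order $2^e$, then $n$ is a $2^e$th power.
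\end{theorem}

Thus a finite plane with a transitive group is Desarguesian if and only if its full collineation group is insoluble. Our second theorem extends Kantor's bound on the order.

\begin{theorem}\label{thmB}
Let $G$ be a transitive collineation group of a finite non-Desarguesian projective plane of order $n$, and suppose that $v=n^2+n+1$ is cube-free. Then
\[
|G|\leqslant(n+1)v,
\]
with equality if and only if $G$ is flag-transitive.
\end{theorem}

The hypothesis on $v$ holds for more than $99\%$ of all $n$, and it holds whenever $v$ is prime. Hence the assertion that the inequality in Theorem~\ref{thmB} is always strict is equivalent to the flag-transitive case of Conjecture~\ref{conj}. We do not settle that case, but we give a new necessary condition for a counterexample in Section~\ref{sec5}.

Both theorems are proved in Section~\ref{sec4}, using the results on involutions in Section~\ref{sec3}. The solubility of $G$ rests on Proposition~\ref{gill} and on a count of involutions used by Kantor and Gill (see~\cite{Kantor,GillTrans}). The new ingredient is that a group with generalized quaternion Sylow $2$-subgroups has a square number of involutions. We then describe the transitive groups of even order that remain (Theorem~\ref{structure}), which reduces Theorem~\ref{thmB} to groups of odd order.

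The closest earlier work on these last two results is due to Ho~\cite{Ho93,Ho95}, who assumed that $G$ has a normal subgroup regular on points. In that setting he determined the Sylow $2$-structure of the point stabilizer, and bounded the stabilizer by $n+1$ when it is abelian of odd order. We assume neither a regular subgroup nor an abelian stabilizer.

\section{Preliminaries}

Throughout, $\Pi$ is a projective plane of order $n$, and $v=n^2+n+1$. The integer $v$ is odd, is not a square and is not divisible by $9$. Its prime divisors other than $3$ are congruent to $1$ modulo $3$. If $n=u^2$, then
\[
v=(u^2+u+1)(u^2-u+1),
\]
and the two factors are coprime.

\subsection{Fixed structures}

For a collineation $g$, let $\Fix(g)$ be the structure formed by its fixed points and fixed lines. The next lemma collects classical facts. See~\cite{HP} for parts~(a)--(c) and~\cite{Wagner} for part~(d).

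\begin{lemma}\label{classical}
The following hold:
\begin{enumerate}[{\rm(a)}]
\item a collineation fixes equally many points and lines, and a collineation group has equally many orbits on points and on lines;
\item (Bruck) if $\Pi$ has a proper subplane of order $m$, then $n=m^2$ or $n\geqslant m^2+m$;
\item (Baer) if a collineation $t$ is an involution, then either $t$ is a perspectivity and fixes $n+1$ or $n+2$ points, or $n=u^2$ and $\Fix(t)$ is a subplane of order $u$;
\item (Wagner) if a transitive collineation group contains a nonidentity perspectivity, then $\Pi$ is Desarguesian.
\end{enumerate}
\end{lemma}

By a \emph{triangle} we mean three noncollinear points and the three lines joining them.

\begin{lemma}\label{planar}
Let $g$ be a collineation with a fixed point, and let $C$ be a group of collineations commuting with $g$. If $C$ fixes no point and no line, then $\Fix(g)$ is a subplane or a triangle.
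\end{lemma}

\begin{proof}
If $g$ fixes the vertices of a quadrangle, then $\Fix(g)$ is a subplane. Suppose that it does not. Then at most one line contains three fixed points of $g$. Such a line would be fixed by $C$, so there is none, and $g$ has at most three fixed points. If it had exactly one or two, then $C$ would fix that point or the line joining the two. Hence $g$ has exactly three fixed points, which are noncollinear, and it has exactly three fixed lines by Lemma~\ref{classical}(a).
\end{proof}

\subsection{Finite groups}

For a finite group $H$, denote the Fitting subgroup by $F(H)$ and the number of involutions by $i(H)$. We use the following standard results (see~\cite{BS,FT,Gorenstein,Huppert}).

\begin{lemma}\label{groups}
Let $H$ be a finite group. Then the following hold:
\begin{enumerate}[{\rm(a)}]
\item if $|H|$ is odd, $t$ is an automorphism of $H$ with $t^2=1$, and $N$ is a $t$-invariant normal subgroup, then $|C_H(t)|=|C_N(t)||C_{H/N}(t)|$; if moreover $C_H(t)=1$, then $H$ is abelian and $t$ inverts it;
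\item (Burnside, Feit--Thompson) if the Sylow $2$-subgroups of $H$ are cyclic, possibly trivial, then $H/O(H)$ is a $2$-group and $H$ is soluble;
\item (Brauer--Suzuki) if the Sylow $2$-subgroups of $H$ are generalized quaternion, then $H/O(H)$ has a unique involution;
\item (Fitting, Gasch\"utz) if $H$ is soluble, then $F(H)$ is the intersection of the centralizers in $H$ of the chief factors of $H$ inside $F(H)$; in particular, $C_H(F(H))\leqslant F(H)$.
\end{enumerate}
\end{lemma}

Suppose that the Sylow $2$-subgroups of $H$ are cyclic or generalized quaternion, and let $t\in H$ be an involution. By~(b) and~(c), all involutions of $H$ lie in $O(H)\langle t\rangle$, and by Sylow's theorem they are conjugate under $O(H)$. Thus
\begin{equation}\label{eqinv}
i(H)=|O(H):C_{O(H)}(t)|.
\end{equation}

\subsection{Normal subgroups of transitive groups}

In this subsection $G$ is a transitive collineation group of $\Pi$, and $x$ is a point. Part~(b) of the next lemma is a special case of a theorem of Camina and Praeger~\cite{CP}.

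\begin{lemma}\label{count}
Let $N$ be a normal subgroup of $G$, and let $\Delta=x^N$. For a line $\ell$ through $x$, let $q(\ell)$ be the number of lines of $\ell^N$ through $x$. Then the following hold:
\begin{enumerate}[{\rm(a)}]
\item $q(\ell)=|\ell\cap\Delta|$ for each such line, and
\[
\sum_{\ell\ni x}(q(\ell)-1)=|\Delta|-1;
\]
\item $N$ acts faithfully on $\Delta$; in particular, if $N$ is abelian, then it is semiregular on points and on lines.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{classical}(a), $G$ is transitive on lines, and $N$ has as many orbits on lines as on points. Since $N$ is normal, all these orbits have size $|\Delta|$. Counting the flags in $\Delta\times\ell^N$ in two ways gives $q(\ell)=|\ell\cap\Delta|$. The lines through $x$ partition $\Delta\setminus\{x\}$, and part~(a) follows.

For part~(b) we may assume $N\neq1$, so that $|\Delta|\geqslant2$. Let $g\in N$ fix $\Delta$ pointwise, and let $\ell$ pass through $x$. If $q(\ell)\geqslant2$, then $g$ fixes two points of $\ell$. If $q(\ell)=1$, then $\ell$ is the only line of $\ell^N$ through $x$. In both cases $g$ fixes $\ell$. The same argument applies at a second point of $\Delta$, and a collineation fixing all lines through two distinct points is the identity. If $N$ is abelian, then it is regular on each point orbit, and so it is semiregular on lines by Lemma~\ref{classical}(a).
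\end{proof}

For non-Desarguesian planes of square order the following lemma is due to Gill~\cite{GillNil}. Our proof covers both cases together.

\begin{lemma}\label{fitting}
If $n$ is a square or $v$ is cube-free, then $F(G)$ is semiregular on points.
\end{lemma}

\begin{proof}
Suppose not. Then for some prime $r$, the Sylow $r$-subgroup $R$ of $F(G)$ contains an element $g$ of order $r$ fixing $x$. Let $\Delta=x^R$, so that $|\Delta|$ is a power of $r$ dividing $v$. By Lemma~\ref{count}(b), $R$ is faithful on $\Delta$. As it is not regular there, $|\Delta|\geqslant r^2$. Hence $r^2$ divides $v$, and $r\geqslant7$.

The group $Z(R)$ has order at least $7$ and is semiregular on points and lines by Lemma~\ref{count}(b). Thus Lemma~\ref{planar} shows that $\Fix(g)$ is a subplane, and its order is at most $\sqrt n$. It follows that $g$ moves at least $n-\sqrt n$ lines through $x$. Taking $N=R$ in Lemma~\ref{count}, each of these lines has $q(\ell)\geqslant r$, and so
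\begin{equation}\label{eqfit}
|\Delta|-1\geqslant(r-1)(n-\sqrt n).
\end{equation}

If $n=u^2$, then $|\Delta|$ divides one of $u^2\pm u+1$, and~\eqref{eqfit} gives $u^2+u\geqslant6(u^2-u)$. This is false for $u\geqslant2$.

If $v$ is cube-free, then $|\Delta|=r^2$, and~\eqref{eqfit} gives $n-\sqrt n\leqslant r+1$. Since $v$ is odd and not a square, $v\geqslant3r^2\geqslant147$. Hence $n\geqslant12$ and $r<(n+1)/\sqrt3$. But $n-\sqrt n>1+(n+1)/\sqrt3$ for all $n\geqslant12$, a contradiction.
\end{proof}

\section{Involutions of transitive groups}\label{sec3}

In this section $G$ is a transitive collineation group of $\Pi$, which may be Desarguesian. Since $v$ is odd, a point stabilizer $G_x$ contains a Sylow $2$-subgroup of $G$. If every involution of $G$ fixes exactly $f$ points, then counting the pairs formed by an involution and one of its fixed points gives
\begin{equation}\label{eqpairs}
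i(G)f=i(G_x)v.
\end{equation}
We first exclude generalized quaternion Sylow $2$-subgroups.

\begin{lemma}\label{square}
If a finite group $H$ has generalized quaternion Sylow $2$-subgroups, then $i(H)$ is a perfect square.
\end{lemma}

\begin{proof}
Let $\langle y,z\rangle$ be a quaternion subgroup of order $8$ in $H$, with involution $t$. Then $yz=zyt$. As $O(H)$ is soluble, it has a characteristic series whose factors $V$ are vector spaces over prime fields of odd order. Write $V=V^+\oplus V^-$, where $t$ acts on $V^\pm$ as $\pm1$. By~\eqref{eqinv} and Lemma~\ref{groups}(a),
\[
i(H)=\prod_V|V^-|.
\]
Both $y$ and $z$ preserve $V^-$, and there they satisfy $yz=-zy$. Taking determinants gives $(-1)^{\dim V^-}=1$. Hence each $V^-$ has even dimension, and $i(H)$ is a square.
\end{proof}

\begin{corollary}\label{noquat}
If $\Pi$ is non-Desarguesian, then the Sylow $2$-subgroups of $G$ are not generalized quaternion.
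\end{corollary}

\begin{proof}
Suppose that they are. By Lemma~\ref{classical}(c) and~(d), we have $n=u^2$ with $u\geqslant2$, and every involution of $G$ fixes $u^2+u+1$ points. Hence~\eqref{eqpairs} gives
\[
u^2-u+1=\frac{i(G)}{i(G_x)}.
\]
Lemma~\ref{square} applies to both $G$ and $G_x$. Thus the integer $u^2-u+1$ is the square of a rational number, and therefore of an integer. This is impossible, as it lies strictly between $(u-1)^2$ and $u^2$.
\end{proof}

We now turn to cyclic Sylow $2$-subgroups. Recall that an \emph{arc} is a set of points no three of which are collinear.

\begin{theorem}\label{structure}
Suppose that the Sylow $2$-subgroups of $G$ are cyclic, and let $t\in G$ be an involution. Then $n=u^2$ for some integer $u$, the structure $\Fix(t)$ is a subplane of order $u$, and the following hold:
\begin{enumerate}[{\rm(a)}]
\item $G=B\rtimes C_G(t)$, where $B$ is a semiregular abelian group of order $u^2-u+1$ inverted by $t$;
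\item each point is fixed by exactly one involution of $G$;
\item $C_G(t)$ acts transitively on the points of $\Fix(t)$, with kernel $\langle t\rangle$;
\item the point orbits of $B$ are arcs.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{groups}(b), $G$ is soluble and $O=O(G)$ has index a power of $2$. Since $v$ is odd, $O$ is transitive and $G$ has no nontrivial normal $2$-subgroup. In particular, $F=F(G)$ lies in $O$. Let $f$ be the number of fixed points of $t$, which is odd, and let $x$ be one of them. All involutions of $G$ are conjugate, and $O(G_x)=O_x$. Thus~\eqref{eqinv} and~\eqref{eqpairs} give
\[
f=\frac{|C_O(t)|}{|C_{O_x}(t)|}.
\]

Take a chief series of $G$ through $F$ and $O$. To each factor $M/N$ of this series inside $O$, attach its quotient $U=M/M_xN$. This is an elementary abelian group on which $t$ acts. The groups $M_xN/N\cong M_x/N_x$ are the factors of a $t$-invariant normal series of $O_x$. Hence Lemma~\ref{groups}(a) yields
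\begin{equation}\label{eqlayers}
v=\prod_U|U|\quad\text{and}\quad f=\prod_U|C_U(t)|.
\end{equation}
Therefore $f$ divides $v$. Neither $n+1$ nor $n+2$ divides $v$, so by Lemma~\ref{classical}(c), $n=u^2$ and $\Fix(t)$ is a subplane of order $u$.

Put $b=u^2-u+1=v/f$, which is coprime to $f$. By~\eqref{eqlayers}, $|C_U(t)|$ divides $f$ and $|U:C_U(t)|$ divides $b$. If $U$ is an $r$-group, it follows that $C_U(t)=U$ when $r$ divides $f$, and $C_U(t)=1$ when $r$ divides $b$.

By Lemma~\ref{fitting}, $F$ is semiregular. Hence $F=A\times B$ with $|A|$ dividing $f$ and $|B|$ dividing $b$, and $U=M/N$ for every factor inside $F$. By Lemma~\ref{groups}(a), $t$ centralizes $A$ and inverts the abelian group $B$. Both $A$ and $B$ are characteristic in $F$, so the automorphism of $F$ induced by $t$ commutes with every automorphism of $F$. Consequently,
\[
[G,t]\leqslant C_G(F)\leqslant F.
\]
Thus all involutions of $G$ lie in the coset $tF$. They are conjugate under $F$ by Sylow's theorem, whence $i(G)=|F:C_F(t)|=|B|$. Moreover $i(G_x)=1$, because $G_x\cap F=1$. This proves part~(b), and~\eqref{eqpairs} now gives $|B|=b$. As $|G:C_G(t)|=i(G)=|B|$ and $C_B(t)=1$, part~(a) follows.

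If $g\in G$ and $t$ fixes $x^g$, then $t^g=t$ by part~(b). Hence $C_G(t)$ is transitive on the points of $\Fix(t)$. Let $L$ be the kernel of this action. Then $BL$ is normal in $G$ by part~(a), and $x^{BL}=x^B$ has size $b$. A nonidentity element of $L$ has as its fixed structure a proper subplane containing $\Fix(t)$, and this must be $\Fix(t)$ by Lemma~\ref{classical}(b). So $L$ is semiregular on the $u^2-u$ lines through $x$ that are not in $\Fix(t)$. Applying Lemma~\ref{count}(a) to $BL$, we obtain
\[
(u^2-u)(|L|-1)\leqslant\sum_{\ell\ni x}(q(\ell)-1)=u^2-u.
\]
Hence $L=\langle t\rangle$, which proves part~(c). Equality then holds, so $|\ell\cap x^B|=q(\ell)\leqslant2$ for every line $\ell$ through $x$. Since $B$ is normal in the transitive group $G$, part~(d) follows.
\end{proof}

\begin{corollary}\label{descent}
Suppose that the Sylow $2$-subgroups of $G$ are cyclic of order $2^e$. Then $n=w^{2^e}$ for some integer $w$, and $w^2+w+1$ divides $v$. Moreover, there is a plane of order $w$ with a transitive collineation group $H$ of odd order whose point stabilizers have order $|G_x|/2^e$.
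\end{corollary}

\begin{proof}
This is trivial for $e=0$. For $e\geqslant1$, let $t$ be the unique involution of $G_x$, so that $G_x\leqslant C_G(t)$. By Theorem~\ref{structure}, $C_G(t)/\langle t\rangle$ is a transitive collineation group of a plane of order $\sqrt n$, whose number of points divides $v$. This group has cyclic Sylow $2$-subgroups of order $2^{e-1}$ and point stabilizer $G_x/\langle t\rangle$. The result follows by induction on $e$.
\end{proof}

\section{Proofs of Theorems~\ref{thmA} and~\ref{thmB}}\label{sec4}

\begin{proof}[Proof of Theorem~$\ref{thmA}$]
By Proposition~\ref{gill} and Corollary~\ref{noquat}, the Sylow $2$-subgroups of $G$ are cyclic. Hence $G$ is soluble by Lemma~\ref{groups}(b), and the assertion on $n$ is part of Corollary~\ref{descent}.
\end{proof}

In view of Corollary~\ref{descent}, the main case of Theorem~\ref{thmB} is that of a group of odd order. The next two lemmas treat it, again allowing $\Pi$ to be Desarguesian.

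\begin{lemma}\label{abelian}
Let $G$ be a transitive collineation group of odd order, and suppose that $v$ is cube-free. Then $G_x$ is abelian. For each nonidentity $g\in G_x$, the number of fixed points of $g$ divides $v$, and either $g$ fixes exactly one line, or $\Fix(g)$ is a triangle or a subplane.
\end{lemma}

\begin{proof}
By Lemma~\ref{fitting}, $F=F(G)$ is semiregular, so $|F|$ is cube-free. Thus on each chief factor inside $F$, the group $G$ induces an irreducible subgroup $X$ of $\GL_1(r)$ or $\GL_2(r)$ for some prime $r$.

We claim that $X$ is abelian. This needs proof only for $X\leqslant\GL_2(r)$. An irreducible group has no nontrivial normal $r$-subgroup, while two distinct subgroups of order $r$ in $\GL_2(r)$ generate $\SL_2(r)$, which has even order. Hence $r$ does not divide $|X|$. The representation of $X$ is therefore completely reducible over the algebraic closure of $\bbF_r$, with constituents whose degrees divide the odd number $|X|$. Both constituents have degree $1$, and the claim follows.

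By Lemma~\ref{groups}(d), $G/F$ is abelian. So is $G_x$, since $G_x\cap F=1$. Let $1\neq g\in G_x$. If $y\in G$ and $g$ fixes $x^y$, then
\[
ygy^{-1}\in G_x\cap gF=\{g\}.
\]
Thus the fixed points of $g$ form one orbit of $C_G(g)$. Their number is $|C_G(g):G_x|$, which divides $v$. If this number is $1$, then $g$ fixes exactly one line. Otherwise $C_G(g)$ is larger than the stabilizer in $G$ of any point or line, and Lemma~\ref{planar} applies.
\end{proof}

\begin{lemma}\label{odd}
Let $G$ be a transitive collineation group of odd order, and suppose that $v$ is cube-free. If $|G_x|\geqslant n+1$, then $G_x$ is regular on the lines through $x$.
\end{lemma}

\begin{proof}
Write $K=G_x$. Let $m$ be the largest order of a subplane $\Fix(g)$ with $1\neq g\in K$, and put $m=1$ if there is no such subplane. By Lemma~\ref{abelian}, $K$ is abelian and each of its nonidentity elements fixes at most $m+1$ lines through $x$. As $m<n$, the action of $K$ on these lines is faithful. So it suffices to show that this action is transitive.

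Suppose on the contrary that it has $d\geqslant2$ orbits, of sizes $k_1\geqslant\dots\geqslant k_d$. These sizes are odd and have sum $n+1$. Each is smaller than $|K|$, so each orbit is fixed elementwise by some nonidentity element of the abelian group $K$. Hence $k_1\leqslant m+1$. The orbit-counting lemma gives
\[
d\leqslant\frac{(n+1)+(|K|-1)(m+1)}{|K|}<m+2,
\]
so $d\leqslant m+1$. Finally, if two distinct orbits together contain more than $m+1$ lines, then $K$ is faithful on their union. As $K$ induces a regular group on each orbit, we deduce that
\begin{equation}\label{eqtwo}
n+1\leqslant|K|\leqslant k_1k_j\quad\text{whenever $j\geqslant2$ and $k_1+k_j>m+1$.}
\end{equation}
By Lemma~\ref{classical}(b), either $n\geqslant m^2+m$, or $n=m^2$ with $m\geqslant2$.

First suppose that $n\geqslant m^2+m$. Then $dk_1\geqslant n+1>m(m+1)$, which forces $d=k_1=m+1$. In particular $m$ is even, so $m\geqslant2$. By~\eqref{eqtwo},
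\[
n+1\leqslant k_1k_d=dk_d\leqslant k_1+\dots+k_d=n+1.
\]
Thus all orbits have size $m+1$, and $n=m^2+2m$. Modulo $m^2+m+1$ we obtain $n\equiv m-1$ and
\[
v\equiv(m-1)^2+(m-1)+1=m^2-m+1\not\equiv0.
\]
However, $m^2+m+1$ is the number of fixed points of an element of $K$, so it divides $v$ by Lemma~\ref{abelian}. This is a contradiction.

Next suppose that $n=m^2$ with $m\geqslant2$. Then $k_1\geqslant(m^2+1)/(m+1)>m-1$, so $k_1$ is $m$ or $m+1$. If $k_1=m$, then $k_2\geqslant2$, for otherwise $m^2+1=m+d-1\leqslant2m$. Now~\eqref{eqtwo} gives $m^2+1\leqslant k_1k_2\leqslant m^2$, which is false. If $k_1=m+1$, then $k_d\neq k_1$, because $m+1$ does not divide $m^2+1$. As $k_1$ and $k_d$ are both odd, $k_d\leqslant m-1$. Then~\eqref{eqtwo} gives $m^2+1\leqslant m^2-1$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thmB}$]
By Theorem~\ref{thmA}, the Sylow $2$-subgroups of $G$ are cyclic, say of order $2^e$. If $e=0$, then Lemma~\ref{odd} shows that $|G_x|\leqslant n+1$, and that equality implies flag-transitivity.

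Suppose that $e\geqslant1$, and take $w$ and $H$ as in Corollary~\ref{descent}. Since $w^2+w+1$ is cube-free, Lemma~\ref{odd} applies to $H$ and gives
\[
|G_x|\leqslant2^e(w+1).
\]
The only plane of order $4$ is Desarguesian, so $(e,w)\neq(1,2)$. For all other pairs with $e\geqslant1$ and $w\geqslant2$ we have $2^e(w+1)\leqslant w^{2^e}=n$. Hence $|G_x|<n+1$.

In all cases, therefore, $|G|\leqslant(n+1)v$, with equality only if $G$ is flag-transitive. Conversely, a flag-transitive group has order at least $(n+1)v$.
\end{proof}

\section{Discussion on the theorems}\label{sec3}\label{sec5}

The groups of Theorem~\ref{structure} do occur in Desarguesian planes. If $n=p^a$ with $p$ prime, then the normalizer of a Singer cycle has a cyclic point stabilizer of order $3a$. This shows that the exponent $2^e$ in Corollary~\ref{descent} cannot be increased.

We next justify the remark on cube-free values of $v$. If $r$ is a prime with $r^3\mid v$, then $r\equiv1\pmod6$ and $n$ lies in one of two classes modulo $r^3$. So the number of $n\leqslant N$ for which $v$ is not cube-free is at most
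\[
N\sum_{j\geqslant1}\frac{2}{(6j+1)^3}+O(N^{2/3}),
\]
and the sum is less than $0.008$. The hypothesis is used only to show that $F(G)$ is semiregular and, for $G$ of odd order, that $G/F(G)$ is abelian. We expect Theorem~\ref{thmB} to hold without it, but have not proved this.

Finally, consider the case of equality in Theorem~\ref{thmB}. Xia~\cite{Xia} obtained necessary conditions for it by reducing modulo $3$. One of the congruences available modulo $3$ turns out to have exact consequences when combined with a second moment. Congruences and counting were combined in a similar way by Leung and Zhou~\cite{LZ} for lattice tilings.

Let $D$ be a $(v,n+1,1)$-difference set in an additive abelian group $A$. For $y\in A$, put
\[
s(y)=|\{(a,b)\in D\times D:a+b=y\}|,\qquad c(y)=|\{(a,b)\in D\times D:3a-b=y\}|.
\]
Since the sum $a+b$ determines $\{a,b\}$, we have $s(y)\leqslant2$, and $s(y)\neq0$ for exactly $(n+1)(n+2)/2$ elements $y$.

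\begin{proposition}\label{cubic}
If $n\equiv2\pmod3$, then $c(y)\leqslant3$ and $c(y)\equiv2s(y)\pmod3$ for all $y\in A$.
\end{proposition}

\begin{proof}
In the group ring $\bbZ[A]$, let $D^{(j)}$ be the image of $D$ under $a\mapsto ja$. We have $DD^{(-1)}=n+A$ and $D^{(3)}\equiv D^3\pmod3$, so
\[
D^{(3)}D^{(-1)}\equiv nD^2+(n+1)^2A\equiv2D^2\pmod3.
\]
This is the required congruence. As $3$ does not divide $v$, also $D^{(3)}D^{(-3)}=n+A$. Hence $\sum_yc(y)^2$ is the coefficient of the identity in $(n+A)^2$, namely $n^2+2n+v$. Together with $\sum_yc(y)=(n+1)^2$, this gives
\[
\sum_yc(y)(c(y)-3)=-(n+1)(n+2).
\]
A term with $s(y)=0$ is nonnegative by the congruence. Each of the other $(n+1)(n+2)/2$ terms is at least $-2$. So all these bounds are attained, and $c(y)\leqslant3$ for every $y$.
\end{proof}

\begin{corollary}
If there is a non-Desarguesian flag-transitive projective plane of order $n$, then neither of the projective curves
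\[
X^n+Y^n+3Z^n=0\quad\text{and}\quad3X^n+3Y^n=Z^n
\]
has a point over $\bbF_v$.
\end{corollary}

\begin{proof}
By~\cite[Proposition~1.2 and Lemma~4.1]{Xia}, $v$ is prime, $n>8$ is even, $n\equiv2\pmod3$, and the group $D$ of nonzero $n$th powers is a $(v,n+1,1)$-difference set in $\bbF_v$ containing $2$. Thus $s(y)=1$ if and only if $y\in D$.

We have $-1\notin D$ since $|D|$ is odd, and $3\notin D$ since otherwise $c(0)=n+1>3$. Also $-3\notin D$, since otherwise $1=4+(-3)$ would give $s(1)=2$. Hence neither curve has a point with a zero coordinate.

The map $(a,b)\mapsto(a/b,1/b)$ shows that $c(-3)=s(1/3)$, which is $0$ or $2$ as $1/3\notin D$. Since $s(-3)\neq1$, Proposition~\ref{cubic} excludes $c(-3)=2$. So $s(1/3)=c(-3)=0$, and then $s(-3)=0$ by the same proposition. Hence neither curve has a point with all coordinates nonzero.
\end{proof}

\end{document}
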